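\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[$C^{1,1}$ regularity for the Chen-He equation]{$C^{1,1}$ regularity for the Chen-He equation with degenerate right-hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35J70; Secondary: 35J60, 35B45, 58E10}

\begin{abstract}
The Chen-He equation extends the geodesic equation in the space of volume forms. Chu proved that it has a $C^{1,1}$ solution when the right-hand side $f\geq0$ satisfies $f^{1/2}\in C^{1,1}$. We show that it is enough to have $f^{\gamma}\in C^{1,1}$ for some $\gamma<1$, or $f\in C^{2,\alpha}$ for some $\alpha>0$. When $f$ does not depend on time, $f\in C^{1,1}$ is enough. An example shows that no exponent $\gamma>1$ is allowed.
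\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$. On $M\times[0,1]$ we write $D=(\nabla,\de_t)$. Fix a constant $b\geq0$ and a smooth function $a>0$ on $M$, and put
\[
B_{\vp}=\Delta\vp-b|\nabla\vp|^{2}+a,\qquad
\tilde{\mathcal H}=\{\vp\in C^{\infty}(M)\mid B_{\vp}>0\}.
\]
Given $u_0,u_1\in\tilde{\mathcal H}$ and $f\geq0$, Chen-He \cite{CH18} studied the Dirichlet problem
\begin{equation}\label{eq}
u_{tt}B_u-|\nabla u_t|^{2}=f,\qquad u(\cdot,0)=u_0,\quad u(\cdot,1)=u_1.
\end{equation}
We call a $C^{1,1}$ function $u$ an \emph{admissible solution} if it takes these boundary values, and the equation and the inequalities $u_{tt}\geq0$, $B_u\geq0$ hold almost everywhere.

For $a=1$, $b=0$ and $f=0$, the solutions of \eqref{eq} are the geodesics of Donaldson's metric on the space of volume forms \cite{Don}. Weak geodesics were constructed in \cite{CH11}. Another choice of $a$ and $b$ gives the case $k=1$ of the Gursky-Streets equation \cite{GS}; see \cite{HXZ,HSX} for other values of $k$.

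By \cite[Theorem 1.1]{CH18}, if $f$ is smooth and positive, then \eqref{eq} has a smooth admissible solution, and
\begin{equation}\label{CH}
\sup\big(|u|+|Du|+u_{tt}+|\nabla u_t|+|\Delta u|\big)\leq C,
\end{equation}
where $C$ depends only on $(M,g)$, $a$, $b$, $u_0$, $u_1$ and a bound for $f+|Df^{1/2}|+|f_{tt}|+|\Delta f|$. Chu \cite[Theorem 1.2]{Chu} bounded the remaining derivatives $\nabla^2u$, with a constant that also depends on $\sup|\nabla^{2}f^{1/2}|$. It follows that weak geodesics are $C^{1,1}$. They need not be $C^2$, already on surfaces \cite{DL}.

This leaves the question of which hypothesis on $f$ is really needed. For the degenerate $k$-Hessian equation, the expected sharp condition is $f^{1/(k-1)}\in C^{1,1}$ rather than $f^{1/k}\in C^{1,1}$ \cite{ITW}. This was proved for the Monge-Amp\`ere equation by Guan-Trudinger-Wang \cite{GTW}, and recently for $k=2$ by Lyu \cite{Lyu1}. Since \eqref{eq} is quadratic in the second derivatives, one expects the threshold $f\in C^{1,1}$. For those equations, however, the trace of the linearized operator is large where the Hessian is large. Equation \eqref{eq} involves $\nabla^2u$ only through $\Delta u$, and its linearization can be arbitrarily small at a maximum point of $|\nabla^2u|$. Our main result is the following.

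\begin{theorem}\label{existence}
Let $u_0,u_1\in\tilde{\mathcal H}$, let $I$ be an open interval containing $[0,1]$, and let $f\geq0$ be a function on $M\times I$. Assume one of the following:
\begin{enumerate}
\item[(i)] $f^{\gamma}\in C^{1,1}$ for some $\gamma\in(0,1)$;
\item[(ii)] $f\in C^{2,\alpha}$ for some $\alpha\in(0,1)$;
\item[(iii)] $f\in C^{1,1}$ and $|f_t|\leq Cf$ for a constant $C$.
\end{enumerate}
Then \eqref{eq} has an admissible solution in $C^{1,1}(M\times[0,1])$.
\end{theorem}

Case (iii) includes every nonnegative $f\in C^{1,1}(M)$. The theorem follows from two a priori estimates. The first adds a single one-sided condition to the hypotheses of \eqref{CH}.

\begin{theorem}\label{first}
Let $f$ be smooth and positive on $M\times[0,1]$, and let $u$ be a smooth admissible solution of \eqref{eq}. Suppose that $K\geq1$ bounds
\[
|\nabla u|,\quad u_{tt},\quad |\Delta u|,\quad |\nabla^2u_0|,\quad |\nabla^2u_1|,\quad |Df^{1/2}|,\quad |f_{tt}|,\quad |\Delta f|,
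\]
and that, for some $\beta\in(0,\frac12]$,
\begin{equation}\label{hyp}
\nabla^{2}f-\frac{\nabla f\otimes\nabla f}{2f}\geq-Kf^{\beta}g.
\end{equation}
Then $|\nabla^2u|\leq C$, where $C$ depends only on $K$, $\beta$, $a$, $b$ and $(M,g)$.
\end{theorem}

The left side of \eqref{hyp} equals $2f^{1/2}\nabla^2f^{1/2}$, so the hypothesis in \cite{Chu} corresponds to $\beta=\frac12$. The argument there can be arranged to use only this lower bound. It then covers $f\in C^{3,1}$, because such an $f$ is locally a sum of squares of $C^{1,1}$ functions \cite{FP,Guan}. It rests on the inequality $u_{tt}+B_u\geq2f^{1/2}$, and does not reach $\beta<\frac12$.

The second estimate involves no second derivatives of $f$.

\begin{theorem}\label{second}
Let $f$ be smooth and positive on $M\times[0,1]$, and let $u$ be a smooth admissible solution of \eqref{eq}. Suppose that $K\geq1$ bounds
\[
|\nabla u|,\quad |\Delta u|,\quad |\nabla^2u_0|,\quad |\nabla^2u_1|,\quad |\nabla f^{1/2}|,\quad |f_t|/f.
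\]
Then $|\nabla^2u|\leq C$, where $C$ depends only on $K$, $a$, $b$ and $(M,g)$.
\end{theorem}

The exponent $1$ cannot be exceeded. For the Monge-Amp\`ere equation, examples of this kind are due to Wang \cite{Wang}.

\begin{theorem}\label{example}
Let $M=\mathbb R^n/\mathbb Z^n$, $a=1$, $b=0$ and $u_0=u_1=0$. There is a function $f\geq0$ on $M$, with $f^{\gamma}\in C^{2}$ for every $\gamma>1$ and $f\in C^{1,\alpha}$ for every $\alpha<1$, for which \eqref{eq} has no admissible $C^{1,1}$ solution.
\end{theorem}

Thus, for $f$ independent of $t$, the condition $f^\gamma\in C^{1,1}$ guarantees a $C^{1,1}$ solution exactly when $\gamma\leq1$. For general $f(x,t)$ we settle every $\gamma\neq1$. We do not know whether $f\in C^{1,1}$ suffices without the condition on $f_t$ in (iii).

Both estimates follow the average of the Hessian over dyadic balls, a method from the regularity theory of obstacle problems \cite{ALS,FS}. For Theorem \ref{first}, a variant of Chu's test function shows that $B_u$ is small at a point where the Hessian is large. The weak Harnack inequality and an iteration then keep the averaged Hessian large up to a fixed radius, which contradicts the gradient bound. As in Savin's work \cite{Savin}, ellipticity is needed only near one value of the Hessian. For Theorem \ref{second} we use the Legendre transform in $t$, which Donaldson \cite{Don} introduced for this equation. The change of the averaged Hessian at each scale is bounded by an increment of $t$, and a monotonicity formula shows that these increments have bounded sum.

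\section{Proof of Theorem \ref{first}}\label{sec2}
We use $C$, and the notation $O(\cdot)$, for constants depending only on the data listed in the theorem being proved. In $\mathbb R^n$, let $\BB_r$ be the ball of radius $r$ about $0$, let $[\vp]_r$ be the mean of $\vp$ over $\BB_r$, and let $\Delta_0$ be the Euclidean Laplacian. The averaged Hessian is the matrix
\[
\Pi_r\vp=[\de_i\de_j\vp]_r .
\]

\begin{lemma}\label{avg}
There are a constant $c_n$ and functions $0\leq\psi_r\leq c_nr^2$ such that, for all $\vp\in C^{1,1}(\overline{\BB}_r)$ and $\lambda\in\mathbb R$,
\begin{enumerate}
\item[(a)] $[\vp]_r-[\vp]_{r/2}=[\psi_r\Delta_0\vp]_r$;
\item[(b)] $|\Pi_r\vp-\Pi_{r/2}\vp|\leq c_n\big[|\Delta_0\vp-\lambda|\big]_r$;
\item[(c)] $|\Pi_r\vp|\leq c_n\big[r^{-2}|\vp|+|\Delta_0\vp-\lambda|\big]_r$;
\item[(d)] $|\Pi_r\vp|\leq c_nr^{-1}\sup|\de\vp|$.
\end{enumerate}
\end{lemma}

\begin{proof}
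By scaling, take $r=1$. For bounded radial probability densities $\eta_1,\eta_2$ on $\BB_1$, put
\[
\psi(x)=\int_{|x|}^1\rho^{1-n}\int_0^\rho(\eta_2-\eta_1)(s)s^{n-1}\,ds\,d\rho .
\]
Then $\psi\in C^{1,1}$, $\Delta_0\psi=\eta_1-\eta_2$, and $\psi$ vanishes with its gradient on $\de\BB_1$. Integration by parts gives
\[
\int(\eta_1-\eta_2)\vp=\int\psi\,\Delta_0\vp,\qquad
\int(\eta_1-\eta_2)\de_i\de_j\vp=\int\de_i\de_j\psi\,(\Delta_0\vp-\lambda).
\]
If $\eta_1,\eta_2$ are the uniform densities on $\BB_1,\BB_{1/2}$, then $\psi\geq0$, and we get (a) and (b). For (c), take instead $\eta_2\in C_c^\infty(\BB_1)$ and use $\int\eta_2\de_i\de_j\vp=\int\vp\,\de_i\de_j\eta_2$. Part (d) is the divergence theorem.
\end{proof}

Write $m=u_{tt}$, $p=\nabla u_t$ and $B=B_u$, so that the equation reads $mB-|p|^2=f$. Under the hypotheses of Theorem \ref{first}, the functions $m$ and $B$ are positive and bounded, so $f\leq C$ and $|p|^2\leq Cm$. The linearized operator and its quadratic form are
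\begin{align*}
Lv&=m\big(\Delta v-2b\langle\nabla u,\nabla v\rangle\big)+Bv_{tt}-2\langle p,\nabla v_t\rangle,\\
\Gamma(v)&=m|\nabla v|^2+Bv_t^2-2\langle p,\nabla v\rangle v_t .
\end{align*}
We apply them to tensors by using covariant derivatives. Then
\begin{equation}\label{ell}
L|v|^2=2\langle v,Lv\rangle+2\Gamma(v),\qquad C^{-1}f|Dv|^2\leq\Gamma(v)\leq C|Dv|^2 .
\end{equation}
Indeed, the symbol of $L$ has $n-1$ eigenvalues equal to $m$, and the other two have product $f$ and sum $m+B$.

\begin{lemma}\label{diff}
There is a symmetric tensor $G\geq0$ such that
\begin{gather}
L(\nabla^2u)=\nabla^2f-\frac{\nabla f\otimes\nabla f}{2f}+G+O\big(m(1+|\nabla^2u|)\big),\label{Lhess}\\
L|\nabla u|^2\geq2m|\nabla^2u|^2-Cm(1+|\nabla^2u|)-Cf^{1/2}.\label{Lgrad}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi$ be a unit tangent vector of $M$, with subscripts denoting covariant derivatives. Differentiating the equation gives
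\begin{gather*}
mB_\xi+Bm_\xi-2\langle p,p_\xi\rangle=f_\xi,\\
mB_{\xi\xi}+Bm_{\xi\xi}-2\langle p,p_{\xi\xi}\rangle=f_{\xi\xi}+2|p_\xi|^2-2m_\xi B_\xi .
\end{gather*}
Eliminating $m_\xi$ by the first identity, we find
\[
2|p_\xi|^2-2m_\xi B_\xi=-\frac{f_\xi^2}{2f}+2\Big|p_\xi-\frac{B_\xi}{B}p\Big|^2+2f\Big(\frac{B_\xi}{B}-\frac{f_\xi}{2f}\Big)^2 .
\]
After commuting derivatives, the left side of the second identity is
\[
L(\nabla^2u)(\xi,\xi)-2bm|\nabla_\xi\nabla u|^2+O\big(m(1+|\nabla^2u|)+|p|^2\big).
\]
This proves \eqref{Lhess}, since $b\geq0$ and $|p|^2\leq Cm$. The first identity gives $L(\nabla u)=\nabla f+O(m)$. Moreover,
\[
\Gamma(\nabla u)=m|\nabla^2u|^2+B|p|^2-2\nabla^2u(p,p)\geq m|\nabla^2u|^2-Cm|\nabla^2u|.
\]
Now \eqref{Lgrad} follows from \eqref{ell} and $|\nabla f|\leq Cf^{1/2}$.
\end{proof}

We shall also use the bound
\begin{equation}\label{fLp}
\|D^2f\|_{L^{n+1}(M\times[0,1])}\leq C.
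\end{equation}
To see it, extend $f$ across $t=0$ by $f(x,-t)=3f(x,t)-2f(x,2t)$, and similarly across $t=1$. The extension is $C^{1,1}$, and $|f|+|\Delta f+f_{tt}|\leq C$ for it. So the interior $L^p$ estimate \cite[Theorem 9.11]{GT} applies.

\begin{proof}[Proof of Theorem \ref{first}]
Let $\Lambda=\sup_{M\times[0,1]}|\nabla^2u|$ and
\[
H=\frac{|\nabla^2u|^2}{2\Lambda}+\kappa\Delta u+|\nabla u|^2+t^2 .
\]
The constant $\kappa\geq2$ will be chosen in Step 3 and depends only on $n$ and $\beta$. Constants that depend on $\kappa$ are written $C_\kappa$. We may assume that $\Lambda$ is larger than any given $C_\kappa$.

\medskip\noindent\emph{Step 1. The maximum point of $H$.}
The tensor $S=\Lambda^{-1}\nabla^2u+\kappa g$ satisfies $g\leq S\leq(\kappa+1)g$, and
\[
LH=\langle S,L(\nabla^2u)\rangle+\Lambda^{-1}\Gamma(\nabla^2u)+L|\nabla u|^2+2B .
\]
By Lemma \ref{diff} and \eqref{hyp}, we have everywhere
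\begin{equation}\label{LH}
LH\geq\Lambda^{-1}\Gamma(\nabla^2u)+2B+m\big(2|\nabla^2u|^2-C_\kappa\Lambda\big)-C_\kappa f^\beta .
\end{equation}
Let $H$ attain its maximum at $P_0=(x_0,t_0)$, and put $\ve=f(P_0)$. Since $H(P_0)\geq\Lambda/2-C_\kappa$, we have $|\nabla^2u(P_0)|^2\geq\frac34\Lambda^2$ and
\begin{equation}\label{bdry}
H(P_0)-H\geq1\quad\text{on }M\times\{0,1\}.
\end{equation}
So $P_0$ is an interior point, and \eqref{LH} gives $2B+m\Lambda^2\leq C_\kappa\ve^\beta$ there. Using $\ve\leq mB\leq Cm$ at $P_0$, we obtain
\begin{equation}\label{small}
B(P_0)\leq C_\kappa\ve^\beta,\qquad \Lambda^2\leq C_\kappa\ve^{-1}.
\end{equation}
In particular, we may assume that $\ve$ is as small as we wish.

\medskip\noindent\emph{Step 2. The Hessian is almost constant on a ball of radius a power of $\ve$.}
Use normal coordinates $x$ centered at $x_0$, and write $X=(x,t)$. In this step $\de$ denotes the coordinate derivatives in all $n+1$ variables. Put
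\[
w=\de^2u-\de^2u(P_0),\qquad \Psi=H(P_0)-H+\ve^7|w|^2 .
\]
Then $|w|\leq C\Lambda$, $\Psi\geq0$ and $\Psi(P_0)=0$. We work in $U=\{|X-P_0|<\ve^3\}$. Where $0\leq t\leq1$ in $U$, we have $f\geq\ve/2$, and hence $B\geq\ve/C$.

Let $T=|D\nabla^2u|$, so that $T^2\leq C\ve^{-1}\Gamma(\nabla^2u)$ by \eqref{ell}. All third derivatives of $u$ other than $\nabla m$ and $m_t$ are $O(\Lambda+T)$. The identity $B\,Dm=Df-m\,DB+D|p|^2$ gives
\[
|\nabla m|\leq C\ve^{-1}(\Lambda+T),\qquad |m_t|\leq C\ve^{-1}(\Lambda+T+|\nabla m|).
\]
Therefore $|\de^3u|\leq C\ve^{-2}(\Lambda+T)$. Differentiating the equation twice in coordinates shows that each entry of $w$ satisfies
\[
|Lw|\leq C\big(\Lambda^2+|\de^3u|^2+|\de^2f|\big).
\]
With \eqref{ell} and \eqref{small}, this yields
\begin{align*}
L|w|^2&\leq C\Lambda\big(\ve^{-4}\Lambda^2+\ve^{-5}\Gamma(\nabla^2u)+|\de^2f|\big)\\
&\leq C_\kappa\ve^{-6}\big(1+\Lambda^{-1}\Gamma(\nabla^2u)+|\de^2f|\big).
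\end{align*}
Also $LH\geq\Lambda^{-1}\Gamma(\nabla^2u)-C_\kappa\Lambda$ by \eqref{LH}. Hence, for small $\ve$,
\begin{equation}\label{super}
L\Psi\leq\ve^{-1}\big(1+|\de^2f|\big).
\end{equation}

Let $\mathbf a(X)$ be the matrix of second order coefficients of $L$, and let $\mathbf a_0=\mathbf a(P_0)$. Its eigenvalues lie in $[\ve/C,C]$. The first order coefficients of $L$ are bounded by $C$. On $U\cap\{\Psi<\ve^{11}\}$ we have $|w|\leq\ve^2$, so $|\mathbf a-\mathbf a_0|\leq C(\ve^2+\Lambda\ve^3)$. Thus
\begin{equation}\label{comparable}
\tfrac12\mathbf a_0\leq\mathbf a\leq2\mathbf a_0\quad\text{on }U\cap\{\Psi<\ve^{11}\}.
\end{equation}
Choose a smooth, concave, nondecreasing function $\chi$ that equals the identity on $[0,\ve^{11}/2]$ and is constant on $[\ve^{11},\infty)$. Put $\Phi=\chi(\Psi)$. By \eqref{bdry}, $\Phi$ is constant near $t=0$ and $t=1$, and we extend it by this constant to all of $U$. Let $L'=L$ on $\{\Psi<\ve^{11}\}$, and let $L'$ be the operator with constant coefficient matrix $\mathbf a_0$ elsewhere. By \eqref{super},
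\[
L'\Phi\leq\ve^{-1}\big(1+|\de^2f|\big)\mathbf 1_{\{0\leq t\leq1\}}\quad\text{in }U.
\]

Change variables by $X=P_0+\mathbf a_0^{1/2}Y$. By \eqref{comparable}, the operator $L'$ now has ellipticity constants $\frac12$ and $2$, and its first order coefficients are $O(\ve^{-1/2})$. By \eqref{fLp}, the right side above has norm at most $C\ve^{-3/2}$ in $L^{n+1}(dY)$. Let $\rho\leq\ve^4$ and $E=\{|Y|<\rho\}$. Since $\Phi\geq0$ and $\Phi(P_0)=0$, the weak Harnack inequality \cite[Theorem 9.22]{GT} gives
\[
\Big(\frac1{|E|}\int_E\Phi^q\Big)^{1/q}\leq C\rho\,\ve^{-3/2}\leq\rho\,\ve^{-2},
\]
where $q>0$ depends only on $n$. Take
\[
\ell=13+\frac{n+4}{q},\qquad\rho=\ve^\ell,\qquad r_0=\ve^{\ell+1}.
\]
Then the set $Z=\{\Phi\geq\ve^{11}/2\}$ has relative measure at most $C\ve^{n+4}$ in $E$. The cylinder $\BB_{r_0}\times(t_0-r_0,t_0+r_0)$ lies in $E$ and has relative measure at least $\ve^{n+1}/C$ in it. So for some $t_1$ with $|t_1-t_0|<r_0$, the set $Z$ has relative measure at most $\ve^2$ in $\BB_{r_0}\times\{t_1\}$. Necessarily $0<t_1<1$, because all other slices lie in $Z$. Off $Z$ we have $|w|\leq\ve^2$. Writing $\vp=u(\cdot,t_1)$ and $A_0=\nabla^2u(P_0)$, we conclude that
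\begin{equation}\label{base}
|\Pi_{r_0}\vp-A_0|\leq\ve^2+C\Lambda\ve^2\leq\ve .
\end{equation}

\medskip\noindent\emph{Step 3. Passing to a fixed radius.}
Let $R\leq1$ be smaller than half the injectivity radius, and let $r_0\leq r\leq R$. From now on $\de$ refers to $x$ only. On $\BB_r$ we have $|\nabla^2\vp|^2=|\de^2\vp|^2+O(\Lambda^2r)$ and $|\nabla\vp|^2=|\nabla u(P_0)|^2+O(\Lambda r)$. Moreover,
\begin{equation}\label{lap}
\Delta_0\vp=\Delta\vp+O(\Lambda r)=\Delta u(P_0)+B(\cdot,t_1)-B(P_0)+O(\Lambda r).
\end{equation}
Combine these with $H(\cdot,t_1)\leq H(P_0)$ and $|\de^2\vp|^2-|A_0|^2\geq2\langle A_0,\de^2\vp-A_0\rangle$. The result is
\[
\kappa B(\cdot,t_1)+\Lambda^{-1}\langle A_0,\de^2\vp-A_0\rangle\leq\kappa B(P_0)+C\kappa\Lambda r .
\]
Averaging over $\BB_r$ and using $|A_0|\leq\Lambda$, we get
\begin{equation}\label{Bavg}
[B(\cdot,t_1)]_r\leq B(P_0)+\kappa^{-1}|\Pi_r\vp-A_0|+C\Lambda r .
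\end{equation}
Put $r_k=2^kr_0$ and $e_k=|\Pi_{r_k}\vp-A_0|$. Since $B>0$, Lemma \ref{avg}(b), \eqref{lap} and \eqref{Bavg} give
\[
e_{k+1}\leq e_k+\frac{c_n}{\kappa}e_{k+1}+c_nB(P_0)+C\Lambda r_{k+1}
\]
as long as $r_{k+1}\leq R$. Let $\sigma=\beta/(2\ell+2)$, and fix $\kappa$ so large that $1-c_n/\kappa\geq2^{-\sigma}$. As $\sigma<\frac12$, iteration gives
\[
e_k\leq2^{\sigma k}\big(e_0+c_nkB(P_0)\big)+C\Lambda r_k .
\]
Since $r_k\leq1$, we have $2^{\sigma k}\leq\ve^{-\beta/2}$ and $k\leq C\log(1/\ve)$. By \eqref{small} and \eqref{base}, the first term on the right is at most $1$ for small $\ve$. Choose $k$ with $R/2<r_k\leq R$. Then Lemma \ref{avg}(d) gives
\[
\frac\Lambda2\leq|A_0|\leq|\Pi_{r_k}\vp|+e_k\leq\frac CR+1+C\Lambda R .
\]
Here $C$ does not depend on $R$. Fixing $R$ with $CR\leq\frac14$, we obtain a bound for $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{second}}
We keep the notation of Section \ref{sec2}. The function $B$ is still bounded, but we no longer assume a bound for $m$. For $z\in\mathbb R$, define
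\[
V(x,z)=\min_{t\in[0,1]}\big(u(x,t)-zt\big),
\]
and let $\theta(x,z)\in[0,1]$ be the minimizer. Since $m>0$, the function $\theta$ is Lipschitz and nondecreasing in $z$. We have $V_z=-\theta$ and $\nabla V=\nabla u(x,\theta)$, so $V$ is $C^{1,1}$. Put
\[
\Omega=\{0<\theta<1\},\qquad \cB=\Delta V-b|\nabla V|^2+a .
\]
In $\Omega$, both $V$ and $\theta$ are smooth, and differentiating $u_t(x,\theta)=z$ gives
\[
\theta_z=\frac1m,\qquad\nabla\theta=-\frac pm,\qquad\nabla^2V=\nabla^2u-\frac{p\otimes p}{m}.
\]
Using $mB=f+|p|^2$, we obtain in $\Omega$
\begin{equation}\label{leg}
\cB=f(x,\theta)\,\theta_z,\qquad\theta_z+|\nabla\theta|^2\leq\frac{C}{f(x,\theta)},\qquad|\nabla^2V-\nabla^2u|\leq C.
\end{equation}
For fixed $z$ and $j\in\{0,1\}$, we have $\nabla V=\nabla u_j$ on $\{\theta(\cdot,z)=j\}$, and hence $\nabla^2V=\nabla^2u_j$ almost everywhere on that set. So for every $z$,
\begin{equation}\label{Bpos}
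0\leq\cB(\cdot,z)\leq C\quad\text{almost everywhere on }M.
\end{equation}

Let $\Lambda=\sup|\nabla^2u|$ be attained at $(x_0,t_0)$. We may assume $\Lambda>K$, so that $0<t_0<1$. Subtracting a multiple of $t$ from $u$, we may also assume $u_t(x_0,t_0)=0$. Use normal coordinates centered at $x_0$. Then $(0,0)\in\Omega$ and $\theta(0,0)=t_0$.

Let $R\leq1$ be smaller than a quarter of the injectivity radius. Constants in this section do not depend on $R$. Since $|\nabla^2V|\leq C\Lambda$, for $r\leq R$ we have
\begin{equation}\label{flat}
\Delta_0V(x,z)=\cB(x,z)+\lambda(z)+O(\Lambda r)\quad\text{on }\BB_{3r},
\end{equation}
where $\lambda(z)=b|\nabla V(0,z)|^2-a(0)$. In particular, $|\Delta_0V|\leq C(1+\Lambda r)$ there. We write $V_0=V(\cdot,0)$.

The next lemma applies when we reach the complement of $\Omega$.

\begin{lemma}\label{contact}
Let $r\leq R$, $|x_1|\leq r$ and $\theta(x_1,z_1)=j\in\{0,1\}$. Suppose that $|z_1|\,|\theta(x,z)-j|\leq C'r^2$ for $x\in\BB_r$ and all $z$ between $0$ and $z_1$. Then $|\Pi_rV_0|\leq C(1+C'+\Lambda r)$.
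\end{lemma}

\begin{proof}
The function $F=u_j(x)-jz-V(x,z)$ is nonnegative and vanishes at $(x_1,z_1)$. It satisfies $|\Delta_0F|\leq C(1+\Lambda r)$ on $\BB_{3r}$. The mean value inequality on the ball of radius $2r$ about $x_1$ gives $[F(\cdot,z_1)]_r\leq Cr^2(1+\Lambda r)$. Since $F_z=\theta-j$, we get $[F(\cdot,0)]_r\leq Cr^2(1+C'+\Lambda r)$. Now apply Lemma \ref{avg}(c) to $F(\cdot,0)$, and use $|\Pi_ru_j|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{leg}, it is enough to show that
\begin{equation}\label{goal}
|\de^2V_0(0)|\leq\frac CR+C\Lambda R,
\end{equation}
for we can then fix $R$ small. Put $\delta=f(x_0,t_0)^{1/2}$. The hypotheses on $f$ give, for all $t$,
\begin{equation}\label{fcomp}
e^{-K}(\delta-K|x|)_+^2\leq f(x,t)\leq e^K(\delta+K|x|)^2 .
\end{equation}

\medskip\noindent\emph{Step 1. Radii below $\delta$.}
Let $r_0$ be the largest number not exceeding $\min(\delta/2K,R)$ such that the cylinder $\mathcal C=\BB_{r_0}\times(-\delta r_0,\delta r_0)$ lies in $\Omega$. On $\mathcal C$, the function $f(x,\theta)$ is comparable to $\delta^2$. By \eqref{leg}, $|\nabla\theta|\leq C/\delta$ and $\theta_z\leq C/\delta^2$ there. Hence
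\begin{equation}\label{osc}
\operatorname{osc}_{\mathcal C}\theta\leq Cr_0/\delta .
\end{equation}
Set $x=r_0y$ and $z=\delta r_0s$, and define
\[
\tilde\theta=\frac{\delta}{r_0}(\theta-t_0),\qquad\tilde f=\frac{f(x,\theta)}{\delta^2}.
\]
On the unit cylinder in $(y,s)$, both functions are bounded and Lipschitz with constant $C$, and $\tilde f\geq1/C$. For $\tilde f$ we use $|\nabla f|\leq C\delta$ and $|f_t|\leq C\delta^2$. Differentiating $\cB=f\theta_z$ in $z$ gives
\[
\Delta\theta-2b\langle\nabla V,\nabla\theta\rangle+(f\theta_z)_z=0 .
\]
In the variables $(y,s)$, this is a uniformly elliptic equation for $\tilde\theta$, with Lipschitz second order coefficients and bounded first order coefficients. By \cite[Theorem 9.11]{GT} and the Sobolev inequality, $\tilde\theta$ is bounded in $C^{1,1/2}$ on the cylinder of half the size. Since $\cB=\tilde f\tilde\theta_s$, this and \eqref{Bpos} give
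\[
|\cB(x,0)-\cB(0,0)|\leq C(|x|/r_0)^{1/2}\quad\text{on }\BB_{r_0}.
\]
Apply Lemma \ref{avg}(b) and \eqref{flat} at the radii $2^{-i}r_0$, and sum over $i\geq0$. We obtain
\begin{equation}\label{inner}
|\de^2V_0(0)-\Pi_{r_0}V_0|\leq C(1+\Lambda R).
\end{equation}
If $r_0=R$, then \eqref{goal} follows from Lemma \ref{avg}(d). If $r_0<\min(\delta/2K,R)$, then $\overline{\mathcal C}$ contains a point outside $\Omega$, and \eqref{goal} follows from \eqref{osc} and Lemma \ref{contact}. So we may assume $r_0=\delta/2K<R$.

\medskip\noindent\emph{Step 2. A monotonicity formula.}
Put $r_k=2^kr_0$ and $z_k=Ar_k^2$, where $A\geq1$ is chosen below. By \eqref{fcomp}, $f\leq C_1r_k^2$ on $\BB_{r_{k+1}}\times[0,1]$, with $C_1=16K^2e^K$. Let $N\geq0$ be the first index $k$ for which either $r_{k+1}>R$, or $\BB_{r_{k+1}}\times[z_k,z_{k+1}]$ is not contained in $\Omega$. For $k<N$, define
\[
T_k=\big[\theta(\cdot,z_{k+1})-\theta(\cdot,z_k)\big]_{r_{k+1}}\geq0 .
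\]
Since $\cB=f\theta_z$ in $\Omega$, we have
\begin{equation}\label{BT}
\Big[\int_{z_k}^{z_{k+1}}\cB\,dz\Big]_{r_{k+1}}\leq C_1r_k^2T_k .
\end{equation}
We claim that
\begin{equation}\label{sum}
\sum_{k<N}T_k\leq C(1+\Lambda R).
\end{equation}

Let $\zeta_k(z)$ be the tent-shaped probability density supported on $[z_k/2,3z_k/2]$. It has slope $4/z_k^2$ to the left of $z_k$ and slope $-4/z_k^2$ to the right. Put
\[
\Theta_k(x)=\int\theta(x,z)\zeta_k(z)\,dz=\int V(x,z)\zeta_k'(z)\,dz\in[0,1].
\]
The function $\int_{-\infty}^z(\zeta_k-\zeta_{k+1})$ is nonnegative, and it is at least $\frac12$ on $[z_k,z_{k+1}]$. As $\theta_z\geq0$, integration by parts gives
\begin{equation}\label{gain}
[\Theta_{k+1}-\Theta_k]_{r_{k+1}}\geq\tfrac12T_k .
\end{equation}

Next we compare the means of $\Theta_k$ over two balls. For $0\leq z\leq z_{k+1}$, the function $V(\cdot,z)-V_0$ is bounded by $z_{k+1}$, and its Hessian is bounded by $C\Lambda$. Interpolation on $\BB_{r_k}$ shows that its gradient at $0$ is $O(A\Lambda r_k)$. Hence $\lambda(z)-\lambda(0)=O(A\Lambda r_k)$. Since $\int\zeta_k'=0$ and $\int|\zeta_k'|=4/z_k$, \eqref{flat} gives, on $\BB_{r_{k+1}}$,
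\[
\Delta_0\Theta_k=\int\cB\,\zeta_k'\,dz+O(\Lambda/r_k)\geq-\frac4{z_k^2}\int_{z_k}^{z_{k+1}}\cB\,dz-\frac{C\Lambda}{r_k}.
\]
In the last step we used $\cB\geq0$ to discard the interval where $\zeta_k'>0$. By Lemma \ref{avg}(a) and \eqref{BT},
\[
[\Theta_k]_{r_{k+1}}-[\Theta_k]_{r_k}\geq-16c_nC_1A^{-2}T_k-C\Lambda r_k .
\]
Fix $A$ so that $16c_nC_1A^{-2}\leq\frac14$. Adding \eqref{gain}, we obtain
\[
[\Theta_{k+1}]_{r_{k+1}}-[\Theta_k]_{r_k}\geq\tfrac14T_k-C\Lambda r_k .
\]
The left side telescopes, and $0\leq\Theta_k\leq1$. This proves \eqref{sum}.

\medskip\noindent\emph{Step 3. Radii above $\delta$.}
Fix a bounded function $\omega$ on $[1,4]$ with $\int\omega(s)\,ds=1$ and $\int s\,\omega(s)\,ds=0$. Put
\[
W_k(x)=\int_1^4V(x,sz_k)\,\omega(s)\,ds .
\]
For $k<N$, \eqref{flat} and \eqref{BT} give a constant $\lambda_k$ such that
\begin{equation}\label{Wlap}
\big[|\Delta_0W_k-\lambda_k|\big]_{r_{k+1}}\leq CT_k+C\Lambda r_k .
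\end{equation}
By the choice of $\omega$, the difference $W_{k+1}(x)-W_k(x)$ is unchanged if we subtract an affine function of $z$ from $V(x,z)$. Subtracting the tangent line at $z_k$, we find
\[
|W_{k+1}-W_k|\leq Cz_k\big(\theta(\cdot,z_{k+2})-\theta(\cdot,z_k)\big).
\]
For $k+1<N$, it follows that $\big[|W_{k+1}-W_k|\big]_{r_{k+1}}\leq Cr_k^2(T_k+T_{k+1})$. Apply Lemma \ref{avg}(b) to $W_k$ and Lemma \ref{avg}(c) to $W_{k+1}-W_k$, both on $\BB_{r_{k+1}}$. With \eqref{Wlap} for $k$ and $k+1$, this gives
\begin{equation}\label{step}
|\Pi_{r_{k+1}}W_{k+1}-\Pi_{r_k}W_k|\leq C(T_k+T_{k+1})+C\Lambda r_k .
\end{equation}

Since $|V_z|\leq1$, we have $|W_k-V_0|\leq Cr_k^2$. So Lemma \ref{avg}(b) and (c) also give
\begin{equation}\label{crude}
|\Pi_{r_k}(W_k-V_0)|+|\Pi_{r_{k+1}}V_0-\Pi_{r_k}V_0|\leq C(1+\Lambda R)
\end{equation}
whenever $r_{k+1}\leq R$. If $N\geq1$, sum \eqref{step} over $k\leq N-2$, and use \eqref{sum}, together with \eqref{crude} for $k=0$ and $k=N-1$. We obtain
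\[
|\Pi_{r_N}V_0-\Pi_{r_0}V_0|\leq C(1+\Lambda R),
\]
which is trivially true for $N=0$ as well.

If $r_{N+1}>R$, then $|\Pi_{r_N}V_0|\leq C/R$ by Lemma \ref{avg}(d). Otherwise $\BB_{r_{N+1}}\times[z_N,z_{N+1}]$ contains a point outside $\Omega$. Then Lemma \ref{contact}, with $r=r_{N+1}$ and $C'=A$, and \eqref{crude} give $|\Pi_{r_N}V_0|\leq C(1+\Lambda R)$. In both cases \eqref{goal} follows from \eqref{inner}.
\end{proof}

\section{Proof of Theorem \ref{existence}}
Case (ii) uses the following elementary inequality. A related one for $C^{2,1}$ functions appears in \cite[Lemma 2.3]{Lyu2}.

\begin{lemma}\label{taylor}
Let $h>0$ on $\mathbb R$, and suppose that $h''$ is $\alpha$-H\"older continuous with constant $K$. Then
\[
h''-\frac{(h')^2}{2h}\geq-(4+2K)\,h^{\alpha/(2+\alpha)} .
\]
\end{lemma}

\begin{proof}
We work at $0$, and $h,h',h''$ denote the values there. Put $\tau=h^{1/(2+\alpha)}$. By Taylor's formula,
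\[
P(s)=h+h's+\big(\tfrac12h''+K\tau^\alpha\big)s^2\geq0\quad\text{for }|s|\leq\tau .
\]
If $|h'|\geq2h/\tau$, take $s=-2h/h'$. This gives $h''+2K\tau^\alpha\geq(h')^2/(2h)$. Otherwise $(h')^2/(2h)\leq2\tau^\alpha$, and $P(\tau)+P(-\tau)\geq0$ gives $h''\geq-(2+2K)\tau^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Fix a compact interval $J\subset I$ with $[0,1]$ in its interior. We use the standard consequence of Taylor's formula that a nonnegative $h\in C^{1,1}(M\times J)$ satisfies
\begin{equation}\label{glaeser}
|Dh|^2\leq Ch\quad\text{on }M\times[0,1],
\end{equation}
with $C$ depending on its $C^{1,1}$ norm and on $J$.

Let $\mathcal S_\nu$, for large integers $\nu$, be smoothing operators obtained from a partition of unity on $M$ and convolution in coordinates and in $t$. They preserve nonnegativity and commute with $\de_t$. They are uniformly bounded in the $C^{1,1}$ and $C^{2,\alpha}$ norms on $M\times J$, in terms of the same norms on a slightly larger set.

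In case (i), put $h=\mathcal S_\nu(f^\gamma)+1/\nu$ and $f_\nu=h^{q}$, where $q=1/\gamma>1$. By \eqref{glaeser}, the functions $f_\nu$ are uniformly bounded in $C^{1,1}(M\times[0,1])$, and $|Df_\nu^{1/2}|\leq C$. Also
\[
\nabla^2f_\nu-\frac{\nabla f_\nu\otimes\nabla f_\nu}{2f_\nu}
=qh^{q-1}\nabla^2h+q\Big(\frac q2-1\Big)h^{q-2}\nabla h\otimes\nabla h\geq-Cf_\nu^{1-\gamma}g .
\]
So \eqref{hyp} holds with $\beta=\min(1-\gamma,\frac12)$.

In cases (ii) and (iii), put $f_\nu=\mathcal S_\nu f+1/\nu$. Again the $C^{1,1}$ norms are uniformly bounded, and $|Df_\nu^{1/2}|\leq C$ by \eqref{glaeser}. In case (ii), Lemma \ref{taylor} applied along geodesics of $M$ gives \eqref{hyp} with $\beta=\alpha/(2+\alpha)$. In case (iii), we have $|\de_tf_\nu|\leq Cf_\nu$.

Let $u^\nu$ be the smooth admissible solution with right-hand side $f_\nu$. By \eqref{CH} and Theorem \ref{first} or Theorem \ref{second}, the $u^\nu$ are uniformly bounded in $C^{1,1}(M\times[0,1])$. A subsequence converges in $C^1$ to some $u\in C^{1,1}$, and its second derivatives converge weakly-$*$ in $L^\infty$. The boundary values and the inequalities $u_{tt}\geq0$, $B_u\geq0$ pass to the limit. So does the equation, because $f_\nu\to f$ uniformly and, for $C^{1,1}$ functions,
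\[
u_{tt}\Delta u-|\nabla u_t|^2=\de_t(u_t\Delta u)-\operatorname{div}(u_t\nabla u_t)
\]
in the sense of distributions.
\end{proof}

\section{Proof of Theorem \ref{example}}
Let $\chi(s)=\exp\big(1-(1-s^2)^{-1}\big)$ for $|s|<1$, and $\chi(s)=0$ otherwise. Every positive power of $\chi$ is smooth. Put
\[
\delta_j=2^{-j},\qquad\ve_j=j\delta_j^2,\qquad\rho_j=(18j)^{1/3}\delta_j .
\]
For $j\geq j_0$, with $j_0$ large, choose points $s_j$ such that the intervals $|s-s_j|\leq\delta_j+\rho_j$ are pairwise disjoint in $\mathbb R/\mathbb Z$. Define
\[
f(x)=\sum_{j\geq j_0}\ve_j\,\chi\Big(\frac{x_1-s_j}{\delta_j}\Big).
\]
The $j$-th term has $C^{1,\alpha}$ norm $O(j\delta_j^{1-\alpha})$, and its $\gamma$-th power has $C^2$ norm $O(j^\gamma\delta_j^{2\gamma-2})$. So $f$ has the stated regularity.

\begin{proof}[Proof of Theorem \ref{example}]
Suppose that $u$ is an admissible $C^{1,1}$ solution. Put $B_*=\|1+\Delta u\|_{L^\infty}$ and
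\[
Y(x)=\int_0^1u_t^2\,dt,\qquad Z(x)=\int_0^1u_{tt}\,dt .
\]
For each $x$, the function $u_t$ is nondecreasing with mean zero, so $Y\leq Z^2$. Moreover $u_{tt}\geq f/B_*$, and therefore
\begin{equation}\label{lower}
Y=\frac12\int_0^1\!\!\int_0^1\big(u_t(x,t)-u_t(x,t')\big)^2dt\,dt'\geq\frac{f^2}{12B_*^2}.
\end{equation}
Since $u$ vanishes at $t=0$ and $t=1$, for every $\eta\in C^\infty(M)$ we have
\[
\iint\eta\big(u_{tt}\Delta u-|\nabla u_t|^2\big)=\iint u_t\langle\nabla u_t,\nabla\eta\rangle=-\frac12\int_MY\Delta\eta .
\]
The integrations by parts are justified by mollifying $u$ in $x$. The equation now gives, in the sense of distributions,
\begin{equation}\label{Ysub}
\Delta Y=2Z-2f\geq2\sqrt Y-2f .
\end{equation}

We construct a supersolution of \eqref{Ysub}. The function $y_j(s)=\frac1{36}(\rho_j-|s|)_+^4$ satisfies $y_j''=2\sqrt{y_j}-4\ve_j\delta_j\,\mathbf d$, where $\mathbf d$ is the unit Dirac mass at $0$. Let $Y_j(s)$ be the mean of $y_j$ over $[s-\delta_j,s+\delta_j]$. By Jensen's inequality,
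\[
Y_j''\leq2\sqrt{Y_j}-2\ve_j\mathbf 1_{[-\delta_j,\delta_j]} .
\]
The terms of $\overline Y(x)=\sum_jY_j(x_1-s_j)$ have disjoint supports, so $\Delta\overline Y\leq2\sqrt{\overline Y}-2f$. If the continuous function $Y-\overline Y$ had a positive maximum, then \eqref{Ysub} would make it strictly subharmonic near the maximum point, which is impossible. Hence $Y\leq\overline Y$. At a point with $x_1=s_j$, \eqref{lower} gives
\[
\frac{j^2\delta_j^4}{12B_*^2}\leq\frac{\rho_j^4}{36}=\frac{(18j)^{4/3}\delta_j^4}{36}.
\]
This fails for large $j$.
\end{proof}

\end{document}
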